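\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AW}{\mathrm{AW}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{Monochromatic ascending waves:\\ Asymptotics for every number of colours}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An increasing sequence of integers is an \emph{ascending wave} if its consecutive differences never decrease. Let $\AW(k;r)$ be the least $n$ such that every $r$-colouring of $\{1,\ldots,n\}$ has a monochromatic ascending wave with $k$ terms. Alon and Spencer showed that $\AW(k;2)$ has order $k^3$. LeSaulnier and Robertson obtained the order $k^5$ for three colours and conjectured the order $k^{2r-1}$ in general. We prove that, for every fixed $r$,
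\[
 \AW(k;r)=(\kappa_r+o(1))\,k^{2r-1},
\]
where $\kappa_r>0$ is the value of an explicit one-dimensional variational problem. This settles their conjecture, and the asymptotic formula is new already for two colours. We also treat the off-diagonal numbers and show that $\kappa_r=r^{-3r}e^{O(r)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We write $[n]=\{1,\ldots,n\}$, and $\log$ is the natural logarithm. Inequalities between vectors are read coordinatewise. For a vector $z$, the vector $z^{(c)}$ is obtained by deleting the $c$th coordinate, and $z+\eta$ by adding the number $\eta$ to each coordinate. Unless stated otherwise, asymptotic notation refers to $k\to\infty$ with the other parameters fixed.

Integers $x_0<x_1<\cdots<x_m$ form an \emph{ascending wave}, or briefly a \emph{wave}, if the differences $d_j=x_{j+1}-x_j$ satisfy $d_0\le d_1\le\cdots\le d_{m-1}$. Let $\AW(k;r)$ be the least $n$ such that every $r$-colouring of $[n]$ contains a monochromatic wave with $k$ terms. Arithmetic progressions are waves, so this number is finite by van der Waerden's theorem.

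Brown, Erd\H{o}s and Freedman~\cite{BEF} introduced the problem, in its mirror-image form, and proved that $k^2-k+1\le\AW(k;2)\le(k^3-4k+9)/3$. Alon and Spencer~\cite{AS} showed that $k^3$ is the correct order, with the constant $10^{-21}$ in the lower bound. Landman and Robertson~\cite{LRbook} proposed sharpening these bounds and studying more colours. LeSaulnier and Robertson~\cite{LSR} then proved that, for fixed $r$ and $\varepsilon>0$ and large $k$,
\begin{equation}\label{eq:LSR}
 k^{2r-1-\varepsilon}\le\AW(k;r)\le(1+o(1))\frac{k^{2r-1}}{(2r-1)!}.
\end{equation}
They removed the $\varepsilon$ for $r=3$. They observed that their argument cannot do so for $r\ge4$, but expected the same answer.

\begin{conjecture}[\cite{LSR}]\label{conj}
For every fixed $r$, we have $\AW(k;r)=\Theta(k^{2r-1})$.
\end{conjecture}

The companion problem for dense sets was also raised in~\cite{AS}. Mao~\cite{Mao} recently solved it by showing that the longest wave guaranteed in a half-dense subset of $[n]$ has order $(\log n)^2$. For zero-sum, strict and permutation versions, see~\cite{BBCY,Cong,LR,QMM}.

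Our aim is an asymptotic formula for $\AW(k;r)$. The proof is by induction on $r$ and needs a separate bound for each colour. For $z\in(0,\infty)^r$, let $N_r(z)$ be the largest $n\ge0$ such that $[n]$ has an $r$-colouring in which every wave of colour $c$ has at most $z_c$ terms. Thus $\AW(k;r)=N_r(k-1,\ldots,k-1)+1$ for $k\ge2$.

For a positive step function $\gamma$ on $[0,\ell]$, put
\[
 \tau_\gamma(x)=\int_x^\ell\Bigl(2\int_x^t\gamma\Bigr)^{-1/2}dt .
\]
This is the time taken to reach $\ell$ by a particle that starts from rest at $x$ and has acceleration $\gamma$. Define $\Phi_r:(0,\infty)^r\to(0,\infty)$ recursively, starting from $\Phi_1(z)=z$. For $r\ge2$, call $\ell>0$ \emph{attainable for $z$} if there are positive step functions $\gamma_1,\ldots,\gamma_r$ on $[0,\ell]$ such that $\tau=(\tau_{\gamma_1},\ldots,\tau_{\gamma_r})$ satisfies
\begin{equation}\label{eq:attainable}
 \tau(x)<z
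 \qquad\text{and}\qquad
 \sum_{c=1}^r\frac{\gamma_c(x)}{\Phi_{r-1}\bigl((z-\tau(x))^{(c)}\bigr)}\le1
 \qquad(0\le x\le\ell).
\end{equation}
Let $\Phi_r(z)$ be the supremum of the attainable $\ell$, and set $\kappa_r=\Phi_r(1,\ldots,1)$. For example, $\kappa_2$ is the supremum of the $\ell$ for which one can have $\tau_{\gamma_1},\tau_{\gamma_2}<1$ and
\[
 \frac{\gamma_1}{1-\tau_{\gamma_2}}+\frac{\gamma_2}{1-\tau_{\gamma_1}}\le1\qquad\text{on }[0,\ell].
\]

In \eqref{eq:attainable}, $\gamma_c$ is the rate at which the differences of a wave of colour $c$ are forced to grow, and $\tau_{\gamma_c}(x)$ counts the terms that such a wave can collect to the right of $x$. The denominator is the greatest length of an interval near $x$ that omits colour $c$. The quotient is the proportion of space that these intervals must occupy.

The upper bound starts from the invertible phase-space map of Mao~\cite{Mao}. He controlled its orbits by a packing argument, which loses a constant factor. We count the orbits that cross a horizontal line instead. This is a discrete form of the flux of an area-preserving map (see~\cite{MMP}), and it loses nothing.

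For the lower bound we use intervals that omit one colour, as in~\cite{AS,LSR}. Those papers arrange the intervals at random. We use their random arrangement only on a vanishing proportion of $[n]$. Elsewhere we build long \emph{walls}, in which one colour survives only in narrow windows whose spacing slowly shrinks. A wave of that colour must then increase its difference by a full spacing at almost every step, which matches the flux bound.

\begin{theorem}\label{thm:main}
For every $r\ge1$ and every $z\in(0,\infty)^r$,
\[
 N_r(kz)=(\Phi_r(z)+o(1))\,k^{2r-1}.
\]
In particular, $\AW(k;r)=(\kappa_r+o(1))k^{2r-1}$ with $0<\kappa_r<\infty$.
\end{theorem}

Theorem \ref{thm:main} contains Conjecture \ref{conj}. We do not obtain $\kappa_r$ in closed form. We do show that $1/27\le\kappa_2\le1/8$, and that $\kappa_r=r^{-3r}e^{O(r)}$ as $r\to\infty$. For comparison, the constant in the upper bound of \eqref{eq:LSR} is $r^{-2r}e^{O(r)}$.

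Section \ref{sec:flux} contains the flux argument, and Section \ref{sec:upper} deduces the upper bound. Section \ref{sec:lower} constructs the colourings and finishes the proof of Theorem \ref{thm:main}. The constants are estimated in Section \ref{sec:constants}.

\section{Overshoots and phase-space flux}\label{sec:flux}

In this section, $A\subseteq\Z$ meets every closed real interval of length $H$. For $u\in\Z$, the \emph{overshoot} $\rho(u)\in[0,H]$ is the least $v\ge0$ with $u+v\in A$. Define
\[
 T:\Z^2\to\Z^2,\qquad T(u,e)=\bigl(u+e+2\rho(u),\ e+2\rho(u)\bigr).
\]
Up to a change of coordinates, this is the shadow map of~\cite{Mao} restricted to integer points. It is injective, because $T(u,e)=(u',e')$ gives $u=u'-e'$ and then $e=e'-2\rho(u)$.

The first lemma says that the total overshoot in an interval controls the growth of the squared difference.

\begin{lemma}\label{lem:flux}
Let $\alpha,\alpha',D,E$ be integers with $0<D<E\le\alpha'-\alpha$ and
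\[
 E^2-D^2\ge4\sum_{\alpha<u\le\alpha'}\rho(u).
\]
Then $A$ contains a wave with all differences in $[D,E]$, first term in $(\alpha,\alpha+E+H]$, and last term in $(\alpha'-E,\alpha'+H]$.
\end{lemma}

\begin{proof}
Consider the set of starting points
\[
 \mathcal S=\{(u,e)\in\Z^2:\ D<e\le E,\ \alpha<u\le\alpha+e\}.
\]
Its size is $\sum_{e=D+1}^Ee>(E^2-D^2)/2$. Write the forward orbit of a point of $\mathcal S$ as $(u_j,e_j)$, $j\ge1$, and put $\rho_j=\rho(u_j)$. Then
\[
 e_{j+1}=e_j+2\rho_j,\qquad u_{j+1}=u_j+e_{j+1}.
\]
Since $u_{j+1}-e_{j+1}=u_j>\alpha$, the orbit never returns to $\mathcal S$. As $T$ is injective, the orbits of distinct points of $\mathcal S$ are disjoint.

Let $m\ge1$ be the last index with $u_m\le\alpha'$. If $e_{m+1}>E$, then the orbit contains a point $(u,e)$ with
\[
 \alpha<u\le\alpha',\qquad E-2\rho(u)<e\le E.
\]
There are only $2\sum_{\alpha<u\le\alpha'}\rho(u)<|\mathcal S|$ such points. Hence some orbit has $e_{m+1}\le E$.

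For this orbit, put $x_j=u_j+\rho_j\in A$ for $1\le j\le m$. If $j<m$, then
\[
 x_{j+1}-x_j=e_j+\rho_j+\rho_{j+1}\in[e_j,e_{j+2}]\subseteq[D,E].
\]
Raising $j$ by one increases this expression by $\rho_j+\rho_{j+2}\ge0$, so the $x_j$ form a wave. The bounds on its ends follow from $\alpha<u_1\le\alpha+E$ and $\alpha'-E<u_m\le\alpha'$.
\end{proof}

We cannot prescribe the first term in Lemma \ref{lem:flux}. The next lemma lets us join its waves together.

\begin{lemma}\label{lem:join}
Let $x<x'$ be points of $A$, let $m\ge1$ be an integer, and suppose that $e=(x'-x)/m$ exceeds $mH$. Then $A$ contains a wave from $x$ to $x'$ with all differences in $[e-mH,e+mH]$.
\end{lemma}

\begin{proof}
Put $v_j=x+je-Hj(m-j)$ for $0\le j\le m$. This sequence runs from $x$ to $x'$. Its differences lie within $(m-1)H$ of $e$, and its second differences equal $2H$. Round each $v_j$ up to the nearest point of $A$. The ends stay fixed, and each term increases by at most $H$. So the differences change by at most $H$, and the second differences stay nonnegative.
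\end{proof}

\section{The variational upper bound}\label{sec:upper}

We begin with the elementary properties of the variational problem. Each $\tau_\gamma$ is continuous, by dominated convergence after the substitution $t\mapsto x+t$.

\begin{lemma}\label{lem:phi}
The function $\Phi_r$ is positive, finite, nondecreasing and homogeneous of degree $2r-1$. Consequently it is continuous, and $\Phi_r(z)<\Phi_r(z')$ whenever $z<z'$.
\end{lemma}

\begin{proof}
We use induction on $r$. The constant functions $\gamma_c=\Phi_{r-1}(z^{(c)}/2)/r$ satisfy \eqref{eq:attainable} when $\ell$ is small, so $\Phi_r(z)>0$. Conversely, \eqref{eq:attainable} gives $\gamma_1\le\Phi_{r-1}(z^{(1)})$. Hence $z_1>\tau_{\gamma_1}(0)\ge(2\ell/\Phi_{r-1}(z^{(1)}))^{1/2}$, which bounds $\ell$.

Increasing $z$ preserves \eqref{eq:attainable}. Replacing $\gamma_c(x)$ by $\lambda^{2r-3}\gamma_c(x/\lambda^{2r-1})$ multiplies $\ell$ by $\lambda^{2r-1}$ and the times by $\lambda$, which proves homogeneity. The last assertions follow by comparing $z'$ with multiples of $z$.
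\end{proof}

In the rest of this section and in Section \ref{sec:lower}, we fix $r\ge2$, assume Theorem \ref{thm:main} for fewer than $r$ colours, and write
\[
 h=k^{2r-3}.
\]

\begin{proposition}\label{prop:upper}
For every $z\in(0,\infty)^r$, we have $\limsup_{k\to\infty}N_r(kz)/k^{2r-1}\le\Phi_r(z)$.
\end{proposition}

\begin{proof}
Let $\ell>0$ be smaller than the upper limit. For an unbounded set of $k$, we can colour $[n]$, where $n=\lfloor\ell k^{2r-1}\rfloor$, so that every wave of colour $c$ has at most $z_ck$ terms.

By the induction hypothesis, there is an integer $H=O(h)$ such that any $H$ consecutive elements of $[n]$ include every colour. There is also an integer $\omega=O(h/k^2)$ such that at most $\omega$ consecutive elements can omit two colours; for $r=2$ take $\omega=0$. Let $A_c$ be the union of colour class $c$ with $\Z\setminus[n]$, and let $\rho_c$ be its overshoot. Section \ref{sec:flux} applies to $A_c$. Put $K=hk$.

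\medskip\noindent\emph{Step 1: the rates.}
Fix $\eta>0$ and an integer $B$, which will be large in terms of $\eta,\ell,z$. Put $w=\ell/B$, and divide $[n]$ into consecutive intervals $I_1,\ldots,I_B$ whose sizes differ by at most one. A \emph{$c$-gap} of $I_i$ is a maximal run of consecutive elements of $I_i$ omitting colour $c$. It is \emph{long} if it has at least $h/\sqrt k$ elements.

After passing to a subsequence of $k$, we may assume the following for all $i$ and $c$, with numbers $p_{i,c}\in[0,1]$ and $y_{i,c}\in[0,z_c]$.
\begin{itemize}
\item The proportion of $I_i$ covered by long $c$-gaps tends to $p_{i,c}$.
\item The longest wave of colour $c$ in $I_i$ with diameter at most $H$ has $(y_{i,c}+o(1))k$ terms.
\end{itemize}
Gaps of different colours share at most $\omega$ elements. Deleting the first $\omega=o(h/\sqrt k)$ elements of each long gap therefore makes the long gaps pairwise disjoint. Hence
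\begin{equation}\label{eq:psum}
 \sum_cp_{i,c}\le1.
\end{equation}

Write $y_i=(y_{i,1},\ldots,y_{i,r})$ and $a_{i,c}=\Phi_{r-1}((y_i+\eta)^{(c)})$. Every wave inside a gap has diameter at most $H$. By the induction hypothesis, every $c$-gap of $I_i$ has at most $a_{i,c}h$ elements when $k$ is large. A gap with $g$ elements contributes $g(g+1)$ to $2\sum\rho_c$, apart from an extra $O(H^2)$ for a gap at the right end of $I_i$. Since $|I_i|h=(w+o(1))K^2$, we obtain
\begin{equation}\label{eq:binflux}
 2\sum_{u\in I_i}\rho_c(u)\le(wp_{i,c}a_{i,c}+o(1))K^2 .
\end{equation}

Let $\gamma_c$ be the step function on $[0,\ell]$ that takes the value
\[
 \gamma_{i,c}=(p_{i,c}+\eta)a_{i,c}
\]
on the $i$th interval of length $w$. Then $\delta\le\gamma_c\le\Gamma$ for positive constants $\delta,\Gamma$ that do not depend on $B$.

\medskip\noindent\emph{Step 2: a long wave.}
Fix $i$ and $c$. For $i<j\le B$, put $e_j=(2w\sum_{v=i}^j\gamma_{v,c})^{1/2}$. We claim that
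\begin{equation}\label{eq:discrete-time}
 y_{i,c}+\sum_{j>i}\frac w{e_j}\le z_c .
\end{equation}
This is clear for $i=B$, so let $i<B$. Choose a small $\sigma>0$ and put $e_i=2\sigma$. Because $\gamma_{v,c}>p_{v,c}a_{v,c}$, we can choose $\sigma$ so that, for every $j>i$, we have $e_j>e_{j-1}+2\sigma$ and
\begin{equation}\label{eq:slack}
 (e_j-\sigma)^2-(e_{j-1}+\sigma)^2>2w\sum_vp_{v,c}a_{v,c}.
\end{equation}
Here $v$ takes the values $i,i+1$ if $j=i+1$, and only the value $j$ otherwise. Fix an integer $m\ge2(e_B+1)/\sigma$.

Start with a longest wave of colour $c$ in $I_i$ of diameter at most $H$. Its differences are at most $(e_i-\sigma)K$. We extend it in stages $j=i+1,\ldots,B$. Suppose that, before stage $j$, its differences are at most $(e_{j-1}-\sigma)K$ and its last term is $x$. Apply Lemma \ref{lem:flux} to $A_c$ with
\[
 \alpha=x+\lfloor me_{j-1}K\rfloor,\quad \alpha'=\max I_j-H,\quad
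 D=\lceil(e_{j-1}+\sigma)K\rceil,\quad E=\lfloor(e_j-\sigma)K\rfloor .
\]
For $j=i+1$, the interval $(\alpha,\alpha']$ lies in $I_i\cup I_{i+1}$. At later stages, the previous stage ended within $O(K)$ of $\max I_{j-1}$, so all but $O(K)$ elements of $(\alpha,\alpha']$ lie in $I_j$. The other elements have total overshoot $O(KH)=o(K^2)$. Thus \eqref{eq:binflux} and \eqref{eq:slack} give the hypothesis of the lemma.

The new wave ends in $I_j$, within $O(K)$ of $\max I_j$. It covers a length of at least $(w-o(1))k^{2r-1}$, so it has at least $(w/e_j-o(1))k$ terms. Its first term $x'$ satisfies
\[
 \Bigl|\frac{x'-x}m-e_{j-1}K\Bigr|\le\frac{\sigma K}2 .
\]
As $mH=o(K)$, Lemma \ref{lem:join} joins $x$ to $x'$ with differences between $(e_{j-1}-\sigma)K$ and $(e_{j-1}+\sigma)K$. The concatenation is a wave with differences at most $(e_j-\sigma)K$, and the stage is complete.

The final wave lies in $[n]$, so it has colour $c$ and at most $z_ck$ terms. This proves \eqref{eq:discrete-time}.

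\medskip\noindent\emph{Step 3: attainability.}
Let $x\in[(i-1)w,iw]$. For $j>i$ and $t\in[(j-1)w,jw]$, we have $e_j^2\le2\int_x^t\gamma_c+4w\Gamma$. Also $2\int_x^t\gamma_c\ge2\delta(t-x)$, and $q^{-1/2}-(q+4w\Gamma)^{-1/2}$ decreases in $q$. Hence
\[
 \tau_{\gamma_c}(x)-\sum_{j>i}\frac w{e_j}
 \le\int_0^w\frac{dt}{\sqrt{2\delta t}}
 +\int_0^\ell\Bigl(\frac1{\sqrt{2\delta t}}-\frac1{\sqrt{2\delta t+4w\Gamma}}\Bigr)dt .
\]
The right side tends to $0$ with $w$. We take $B$ so large that it is at most $\eta$. Then \eqref{eq:discrete-time} gives $\tau(x)+y_i\le z+\eta$.

Put $z'=(1+r\eta)(z+2\eta)$. We have $z'-\tau(x)\ge(1+r\eta)(y_i+\eta)>0$. By Lemma \ref{lem:phi} and \eqref{eq:psum}, at each $x$ in the $i$th interval,
\[
 \sum_c\frac{\gamma_c(x)}{\Phi_{r-1}((z'-\tau(x))^{(c)})}\le\sum_c\frac{p_{i,c}+\eta}{1+r\eta}\le1 .
\]
So $\ell\le\Phi_r(z')$. Letting $\eta\to0$ gives $\ell\le\Phi_r(z)$.
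\end{proof}

\section{Walls and the matching colouring}\label{sec:lower}

Fix $z\in(0,\infty)^r$, a length $\ell$ attainable for $z$, functions $\gamma_c$ satisfying \eqref{eq:attainable}, and $\varepsilon>0$. For large $k$ we shall colour the integers in $[0,n]$, where $n=\ell k^{2r-1}$. To colour a real interval means to colour the integers in it.

Partition $[0,\ell]$ into finitely many intervals $U_i$ such that, on each $U_i$, every $\gamma_c$ has a constant value $\gamma_{i,c}$ and every $\tau_{\gamma_c}$ varies by at most $\varepsilon$. Pick $\xi_i\in U_i$ and put
\[
 y_i=z-\tau(\xi_i),\qquad a_{i,c}=\Phi_{r-1}(y_i^{(c)}).
\]
By \eqref{eq:attainable}, there are $p_{i,c}>0$ with
\begin{equation}\label{eq:shares}
 \sum_cp_{i,c}=1,\qquad p_{i,c}a_{i,c}\ge\gamma_{i,c}.
\end{equation}

We use the following parameters. The exponents have no significance beyond the comparisons made below.
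\begin{gather*}
 L=\lceil(\log k)^2\rceil,\qquad s_1=\lceil hk^{-0.2}\rceil,\qquad s_2=\lceil hk^{-0.01}\rceil,\\
 S=hk^{0.75},\qquad R=hk^{1.1},\qquad \theta=k^{-0.15},\qquad \beta=h^{-2}k^{-2.06},\\
 D_0=hk^{0.15},\qquad D_1=hk^{0.98},\qquad D_2=hk^{1.02}.
\end{gather*}

A \emph{group} of a wave consists of $L$ consecutive differences, and its \emph{growth} is the last of them minus the first. The group lies in an interval $I$ if its $L+1$ terms do. A wave \emph{crosses} $I$ if its first term is at most $\inf I$ and its last term is at least $\sup I$. Its \emph{gain} in $I$ is $d^2-d'^2$, where $d'$ and $d$ are the first and last differences between consecutive terms in $I$. The gains in disjoint intervals add up to at most the square of any subsequent difference.

\begin{lemma}\label{lem:gain}
Suppose that a wave with all differences in $[D',D]$ crosses an interval $I$ of length $|I|>(L+1)D$, and that every group in $I$ has growth at least $g>0$. Then its gain in $I$ is at least
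\[
 \frac gL\,\max\Bigl\{1,\,2-\frac g{D'}\Bigr\}\,\bigl(|I|-(L+1)D\bigr).
\]
\end{lemma}

\begin{proof}
Split the differences in $I$ into groups, leaving fewer than $L$ over. The groups cover a length of at least $|I|-(L+1)D$. A group with last difference $d$ covers at most $Ld$, and its first difference lies in $(0,d-g]$. Along it, the squared difference increases by at least $g(2d-g)\ge gd\max\{1,2-g/D'\}$. Now sum over the groups.
\end{proof}

We first construct two background colourings. They follow the random block colourings of~\cite{AS,LSR}, and they will deal with waves whose differences are small.

\begin{lemma}\label{lem:word}
For large $k$, there is a map $f:\Z\to[r]$ with the following property. For all $c\in[r]$, $a\in[0,k^3]$ and $b\in[1,k^3]$, there is $j\in\{0,\ldots,L\}$ such that $f(\lfloor x\rfloor)=c$ for every $x\in[a+jb,a+jb+1]$.
\end{lemma}

\begin{proof}
Choose the values of $f$ independently and uniformly. Round $a$ and $b$ down to multiples $a'$ and $b'$ of $1/L$, and put $q_j=a'+jb'$. For $0\le j\le L$ we have $[a+jb,a+jb+1]\subseteq[q_j,q_j+3]$. So it suffices that $f=c$ at the four integers $\lfloor q_j\rfloor,\ldots,\lfloor q_j\rfloor+3$. These quadruples are disjoint as $j$ runs over the multiples of $4$. The probability of failure for some $(a',b',c)$ is therefore at most $r(Lk^3+1)^2(1-r^{-4})^{L/4}=o(1)$.
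\end{proof}

For $s\in\{s_1,s_2\}$, the \emph{$s$-background} is the following colouring. Each \emph{cell} $[js,(j+1)s)$ is coloured without colour $f(j)$, in such a way that its monochromatic waves have
\begin{equation}\label{eq:cell}
 O\bigl(s^{1/(2r-3)}\bigr)=O\bigl(k^{1-1/(200r)}\bigr)
\end{equation}
terms. The induction hypothesis makes this possible. Note that $n/s\le k^3$.

\begin{lemma}\label{lem:background}
Let $I\subseteq[0,n]$ be an interval coloured by the $s$-background.
\begin{enumerate}
\item[\textup{(i)}] If $|I|\ge(L+2)s$, then for each $c$ the interval $I$ contains a whole cell omitting colour $c$.
\item[\textup{(ii)}] If $D\ge s$ and $|I|\ge10LD$, then any monochromatic wave that crosses $I$ with all differences at most $D$ has gain at least $s|I|/(2L^2)$ in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{lem:word} with $a=\lceil(\inf I)/s\rceil$ and $b=1$.

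For (ii), remove an initial interval of length $(L+2)s$ from $I$, and call the rest $I'$. By (i), all differences of the wave in $I'$ exceed $s$. Suppose that a group in $I'$, with terms $x_0,\ldots,x_L$, has growth less than $s/L$. Then $0\le x_j-(x_0+jd_0)<s$ for every $j$. Lemma \ref{lem:word}, with $a=x_0/s$ and $b=d_0/s$, places some $x_j$ in a cell omitting the colour of the wave. This is impossible. Hence Lemma \ref{lem:gain} applies to $I'$ with $g=s/L$, and $|I'|-(L+1)D\ge|I|/2$.
\end{proof}

We can now define the colouring. Divide $[0,\infty)$ into consecutive \emph{rounds} of length $R(1+r/L)$, and keep those that meet $[0,n]$. A round has \emph{type $i$} if its left endpoint lies in $k^{2r-1}U_i$. A round of type $i$ consists, for $c=1,\ldots,r$ in turn, of a \emph{$c$-wall} of length $p_{i,c}R$ followed by a \emph{separator} of length $R/L$. Separators are coloured by the $s_2$-background.

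Consider a $c$-wall in a round of type $i$. Let $x_*$ be its left endpoint, and put $P=a_{i,c}h$. For $Q\in\{P,S\}$, define on the wall
\[
 \psi_Q(x)=\frac{x-x_*}Q+\beta(x-x_*)^2 .
\]
Since $\beta R=o(1/S)$, we have
\begin{equation}\label{eq:derivative}
 \frac1Q\le\psi_Q'\le\frac{1+o(1)}Q .
\end{equation}
The \emph{$Q$-windows} are the components of the set on which the fractional part of $\psi_Q$ is less than $\theta$. A $Q$-window that is not cut by an end of the wall is \emph{complete}, and it has length $(1-o(1))\theta Q$. All windows, of both kinds, are coloured by the $s_1$-background.

The components of the rest of the wall are its \emph{blocks}. Each has length at most $P$. We colour each block without colour $c$, so that its waves of any other colour $c'$ have at most $(y_{i,c'}+\varepsilon)k$ terms. This is possible for large $k$ by the induction hypothesis, because $\Phi_{r-1}((y_i+\varepsilon)^{(c)})>a_{i,c}$.

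The quadratic term in $\psi_Q$ prevents a wave from moving along the windows at a steady pace. The next lemma measures the effect.

\begin{lemma}\label{lem:wall}
A wave of colour $c$ with all differences in $[D_1,D_2]$ that crosses a $c$-wall in a round of type $i$ has gain at least $(2-o(1))\gamma_{i,c}hR$ there. The error term is uniform over all such waves and walls.
\end{lemma}

\begin{proof}
Let $Q\in\{P,S\}$. Suppose that three terms $x_{j-u},x_j,x_{j+v}$ lie in $Q$-windows of the wall, where $u,v\ge1$ and $u+v\le L$. We first show that
\begin{equation}\label{eq:three}
 d_{j+v-1}-d_{j-u}\ge(1-o(1))\frac Q{uv}.
\end{equation}
Put $\phi_t=\psi_Q(x_t)$. As $\psi_Q$ is quadratic, the second differences of this sequence are
\[
 \Delta_t=\phi_{t+1}-2\phi_t+\phi_{t-1}
 =\psi_Q'(x_t)(d_t-d_{t-1})+\beta(d_t^2+d_{t-1}^2).
\]
We also have
\[
 X:=v\phi_{j-u}-(u+v)\phi_j+u\phi_{j+v}=\sum_{j-u<t<j+v}w_t\Delta_t,
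\]
where $w_t=v(t-j+u)$ for $t\le j$ and $w_t=u(j+v-t)$ for $t\ge j$. In particular, $1\le w_t\le uv$.

The three terms lie in windows, so $X$ is within $L\theta$ of an integer. On the other hand, $X\ge2\beta D_1^2=2k^{-0.1}>L\theta$. Hence $X\ge1-L\theta$. By \eqref{eq:derivative},
\[
 1-L\theta\le X\le(1+o(1))\frac{uv}Q\,(d_{j+v-1}-d_{j-u})+2L^3\beta D_2^2 .
\]
Since $\beta D_2^2=k^{-0.02}$, this proves \eqref{eq:three}.

Now take a group in the wall. Blocks omit colour $c$, so all its terms lie in windows. If three of them lie in $S$-windows, then \eqref{eq:three} gives growth at least $(1-o(1))S/L^2\ge LP$. Otherwise, at least $L-7$ of its $L-1$ triples of consecutive terms lie entirely in $P$-windows. By \eqref{eq:three} with $u=v=1$, each such triple increases the difference by at least $(1-o(1))P$.

Thus every group in the wall has growth at least $g=(1-o(1))LP$. We have $g=o(D_1)$ and $LD_2=o(R)$. Lemma \ref{lem:gain} gives a gain of at least $(2-o(1))Pp_{i,c}R$, and \eqref{eq:shares} finishes the proof.
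\end{proof}

\begin{proposition}\label{prop:lower}
In this colouring of $[0,n]$, every wave of colour $c$ has at most $(z_c+2\varepsilon+o(1))k$ terms.
\end{proposition}

\begin{proof}
Cut the wave into five consecutive parts according to the size of its differences. Adjacent parts share a term, and a part may consist of a single term. All estimates below are uniform over the waves.

\medskip\noindent\emph{Differences at most $s_1$.}
Let $J$ be the interval spanned by this part. It contains no $s_1$ consecutive integers omitting colour $c$. By Lemma \ref{lem:background}(i), it contains no interval of length $(L+2)s$ coloured by the $s$-background, for either value of $s$. In particular, it contains no separator. It contains no complete window either, because $Ls_1=o(\theta h)$.

Any two blocks have a separator or a complete window between them. So $J$ meets at most one block, at most one wall, and at most two separators. Outside that block, it consists of at most four background intervals, each meeting at most $L+3$ cells.

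Choose a round that meets $J$, namely the one containing the block if there is a block, and let $i$ be its type. By \eqref{eq:cell}, this part has at most
\begin{equation}\label{eq:first-part}
 (y_{i,c}+\varepsilon+o(1))k
\end{equation}
terms. Moreover, $|J|=O(h)$.

\medskip\noindent\emph{Differences in $(s_1,D_0]$.}
Walls and separators are longer than $5S$. An interval of length $5S$ therefore has at least half its length in one wall or one separator. In the first case it contains a complete $S$-window, by \eqref{eq:derivative}. In both cases it contains an interval of length $\theta S/2=hk^{0.6}/2$ coloured by one of the backgrounds.

If this part of the wave crossed such an interval, Lemma \ref{lem:background}(ii) would give a gain of at least
\[
 \frac{s_1\theta S}{4L^2}\ge\frac{h^2k^{0.4}}{4L^2}>D_0^2,
\]
which is impossible. So this part spans at most $5S$ and has at most $5S/s_1\le5k^{0.95}$ differences.

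\medskip\noindent\emph{Differences in $(D_0,D_1]$.}
For $D_0\le D\le D_1$, consider the differences in $(D,2D]$. By Lemma \ref{lem:background}(ii), each separator that they cross gives a gain of at least $s_2R/(2L^3)$. So they cross at most $8D^2L^3/(s_2R)$ separators. Every interval of length $4R$ contains a separator, and hence they span $O(R+D^2L^3/s_2)$. Their number is $O(R/D+DL^3/s_2)$. Summing over $D=D_0,2D_0,4D_0,\ldots$ gives
\[
 O\Bigl(\frac R{D_0}+\frac{D_1L^3}{s_2}\Bigr)=O(k^{0.95}+k^{0.99}L^3)=o(k).
\]

\medskip\noindent\emph{Differences in $(D_1,D_2]$.}
Let $x'$ be the first term of this part. The preceding three parts span at most $O(h)+o(k)D_1=o(n)$. Thus $x'/k^{2r-1}$ is within $o(1)$ of $U_i$, where $i$ is the type in \eqref{eq:first-part}. By continuity,
\begin{equation}\label{eq:start}
 \tau_{\gamma_c}(x'/k^{2r-1})\le\tau_{\gamma_c}(\xi_i)+\varepsilon+o(1).
\end{equation}

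Let $x_j\le t<x_{j+1}$ be a point covered by this part, with $t\ge x'+LR$. The rounds contained in $[x',x_j]$ cover all but $O(R)$ of $[x',t]$. On all but $O(1)$ of them, the function $\gamma_c(x/k^{2r-1})$ is constant and equals the value belonging to the type of the round. Add up the gains from Lemma \ref{lem:wall} over the $c$-walls of these rounds. Since $\gamma_c$ is bounded above and away from zero, we get
\[
 d_j^2\ge(2-o(1))\,h\int_{x'}^t\gamma_c(x/k^{2r-1})\,dx .
\]
The number of differences in this part is $\sum_j\int_{x_j}^{x_{j+1}}dt/d_j$. It is therefore at most
\begin{equation}\label{eq:main-part}
 \frac{LR}{D_1}+(1+o(1))\,k\,\tau_{\gamma_c}(x'/k^{2r-1})
 \le(\tau_{\gamma_c}(\xi_i)+\varepsilon+o(1))k,
\end{equation}
by \eqref{eq:start}.

\medskip\noindent\emph{Differences greater than $D_2$.}
There are at most $n/D_2=O(k^{0.98})$ of these.

\medskip
Only \eqref{eq:first-part} and \eqref{eq:main-part} contribute more than $o(k)$. Since $y_{i,c}+\tau_{\gamma_c}(\xi_i)=z_c$, the proposition follows.
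\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $r=1$ holds because $N_1(z)=\lfloor z\rfloor$. Let $r\ge2$, and assume the theorem for fewer colours. Proposition \ref{prop:upper} gives the upper bound.

For the lower bound, fix $0<\lambda<1$ and choose $\varepsilon>0$ with $\lambda z+3\varepsilon\le z$. Apply Proposition \ref{prop:lower} to $\lambda z$ and to any $\ell$ attainable for $\lambda z$. It gives $N_r(kz)\ge\lfloor\ell k^{2r-1}\rfloor$ for large $k$. Hence
\[
 \liminf_{k\to\infty}\frac{N_r(kz)}{k^{2r-1}}\ge\Phi_r(\lambda z)=\lambda^{2r-1}\Phi_r(z).
\]
Now let $\lambda\to1$. The formula for $\AW(k;r)$ is the case $z=(1,\ldots,1)$, and $0<\kappa_r<\infty$ by Lemma \ref{lem:phi}.
\end{proof}

\section{The limiting constants}\label{sec:constants}

Bounds on $\kappa_r$ can now be derived from \eqref{eq:attainable} alone. We use two facts. If $\bar\gamma$ is the mean of $\gamma_1,\ldots,\gamma_r$, then the convexity of $q^{-1/2}$ gives
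\begin{equation}\label{eq:convex}
 r\,\tau_{\bar\gamma}\le\sum_c\tau_{\gamma_c}.
\end{equation}
Also, \eqref{eq:attainable} implies
\begin{equation}\label{eq:sum-rates}
 \sum_c\gamma_c(x)\le\max_c\Phi_{r-1}\bigl((z-\tau(x))^{(c)}\bigr).
\end{equation}

\begin{corollary}\label{cor:large-r}
For every $r\ge2$,
\[
 \frac{2^{r-1}}{r!\,(2r-1)^{2r-1}}\le\lim_{k\to\infty}\frac{\AW(k;r)}{k^{2r-1}}\le\frac{3^{r-1}r^{2r-1}}{(r!)^3\,\bigl(1\cdot3\cdots(2r-3)\bigr)^2}.
\]
In particular, $\kappa_r=r^{-3r}e^{O(r)}$ as $r\to\infty$.
\end{corollary}

\begin{proof}
For the lower bound, put $u=2/(2r-1)$. Let every $\gamma_c$ equal the constant $\gamma=\kappa_{r-1}(1-u)^{2r-3}/r$, and let $\ell=\gamma u^2/2$. Then $\tau_\gamma\le u$, so \eqref{eq:attainable} holds for $z=(1,\ldots,1)$. Hence
\[
 \kappa_r\ge\frac2r\cdot\frac{(2r-3)^{2r-3}}{(2r-1)^{2r-1}}\,\kappa_{r-1},
\]
and the product telescopes.

For the upper bound, let $\Psi_r$ be the supremum of $\Phi_r(z)$ over all $z$ with $\sum_cz_c=1$. Thus $\Psi_1=1$ and $\kappa_r\le r^{2r-1}\Psi_r$. Let $\ell$ be attainable for such a $z$, and put $g=\Psi_{r-1}/r$ and $\lambda=r(2r-3)$. By \eqref{eq:sum-rates} and \eqref{eq:convex},
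\[
 \bar\gamma\le g\Bigl(1-\sum_c\tau_{\gamma_c}\Bigr)^{2r-3}\le g\exp(-\lambda\tau_{\bar\gamma}).
\]

Define $\ell_0=\ell$ and $\ell_{j+1}=\ell_j-ge^{-j}(j+1)^2/(2\lambda^2)$. We claim that $\lambda\tau_{\bar\gamma}\ge j$ on $[0,\ell_j]$. This is clear for $j=0$. If it holds for $j$, then $\bar\gamma\le ge^{-j}$ on $[0,\ell_j]$. So, for $0\le x\le\ell_{j+1}$,
\[
 \tau_{\bar\gamma}(x)\ge\Bigl(\frac{2(\ell_j-x)}{ge^{-j}}\Bigr)^{1/2}\ge\frac{j+1}\lambda .
\]
As $\tau_{\bar\gamma}(0)$ is finite, some $\ell_j$ is negative. Since $\sum_{j\ge0}(j+1)^2e^{-j}<6$, this gives $\ell<3g/\lambda^2$. Thus $\Psi_r\le3\Psi_{r-1}/(r^3(2r-3)^2)$, and the upper bound follows by iteration. Stirling's formula gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:two}
The limit $\kappa_2=\lim_{k\to\infty}\AW(k;2)/k^3$ satisfies $1/27\le\kappa_2\le1/8$.
\end{corollary}

\begin{proof}
The lower bound is part of Corollary \ref{cor:large-r}. Let $\ell$ be attainable for $(1,1)$, and put $v(x)=\sqrt{2(\ell-x)}$. For a positive step function $\gamma$, let $M(u)$ be its mean on $[x,x+u(\ell-x)]$. A change of variable, followed by Jensen's inequality and Fubini's theorem, gives
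\[
 \tau_\gamma(x)=v(x)\int_0^1M(u)^{-1/2}\frac{du}{2\sqrt u}
 \ge v(x)\Bigl(\int_0^1\gamma\bigl(x+t(\ell-x)\bigr)(t^{-1/2}-1)\,dt\Bigr)^{-1/2}.
\]
Against the probability density $t^{-1/2}-1$, the mean of $(1-t)^{1/2}$ is $\pi/2-2/3>0.9$, and the mean of $1-t$ is $5/6$.

We combine this inequality with \eqref{eq:sum-rates} three times. From $\gamma_c\le1$ we get $\tau_{\gamma_c}\ge v$. Hence $\gamma_c\le1-v$, and so
\[
 \tau_{\gamma_c}\ge v(1-0.9v)^{-1/2}\ge v+0.45v^2 .
\]
Hence $2\bar\gamma\le1-v-0.45v^2$. By \eqref{eq:convex},
\[
 1>\tau_{\bar\gamma}^2\ge\frac{2v^2}{1-0.9v-0.375v^2}.
\]
Thus $2.375v^2+0.9v<1$, which forces $v<1/2$. Taking $x=0$ gives $\ell<1/8$.
\end{proof}

\begin{remark}
We do not know whether the supremum defining $\kappa_r$ can be approached with $\gamma_1=\cdots=\gamma_r$. If it can, then $\kappa_2$ is the supremum of the lengths on which the single inequality $2\gamma+\tau_\gamma\le1$ has a positive solution. A rough power-series computation, which is not a proof, puts that length near $0.055$.
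\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
N. Alon and J. H. Spencer,
Ascending waves,
\emph{J. Combin. Theory Ser. A} 52 (1989), 275--287.

\bibitem{BBCY}
A. Bialostocki, G. Bialostocki, Y. Caro and R. Yuster,
Zero-sum ascending waves,
\emph{J. Combin. Math. Combin. Comput.} 32 (2000), 103--114.

\bibitem{BEF}
T. C. Brown, P. Erd\H{o}s and A. R. Freedman,
Quasi-progressions and descending waves,
\emph{J. Combin. Theory Ser. A} 53 (1990), 81--95.

\bibitem{Cong}
K. Cong,
On integer sets excluding permutation pattern waves,
arXiv:2308.15695, 2023.

\bibitem{LRbook}
B. M. Landman and A. Robertson,
\emph{Ramsey Theory on the Integers},
Student Mathematical Library 24, American Mathematical Society, Providence, RI, 2004.

\bibitem{LR}
B. M. Landman and A. Robertson,
Monochromatic strictly ascending waves and permutation pattern waves,
\emph{Adv. Appl. Math.} 146 (2023), 102501.

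\bibitem{LSR}
T. LeSaulnier and A. Robertson,
On monochromatic ascending waves,
\emph{Integers} 7(2) (2007), A23.

\bibitem{MMP}
R. S. MacKay, J. D. Meiss and I. C. Percival,
Transport in Hamiltonian systems,
\emph{Physica D} 13 (1984), 55--81.

\bibitem{Mao}
Y. Mao,
Dense ascending waves: A resolution of the Alon--Spencer conjecture,
arXiv:2608.21675, 2026.

\bibitem{QMM}
L. Qiu, M. Mao and Y. Mao,
Short permutation pattern waves: The complete length-five classification,
arXiv:2611.04184, 2026.

\end{thebibliography}
\end{document}
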